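\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The stability constant in the Folland-Stein inequality]{The stability constant in the $L^{2}$ Folland-Stein inequality on the H-type group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 43A80; 46E35; 22E25.}
\keywords{Folland-Stein inequality; H-type group; stability; best constant; Damek-Ricci space; logarithmic Sobolev inequality}

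\begin{abstract}
On every H-type group of homogeneous dimension $Q$, we show that the deficit in the sharp $L^{2}$ Folland-Stein inequality is at least $\frac{1}{90Q}$ times the squared distance to the extremal functions. We also determine the optimal constant in this estimate to leading order: as $Q\to\infty$, it equals $(4\kappa+o(1))/Q$ uniformly over all H-type groups, where $\kappa$ is the optimal stability constant in the Gaussian logarithmic Sobolev inequality. The proof uses a maximum principle on the Damek-Ricci space, which develops the second variation argument of Frank and Lieb.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of Heisenberg type (an H-type group) in the sense of Kaplan \cite{k}. In exponential coordinates $G=\R^{m}\times\R^{n}$, $n\geq1$, with the group law
\[
(x,t)\circ(x',t')=\Big(x+x',\,t+t'+\frac12[x,x']\Big),
\]
and the skew-symmetric maps $J_{t}$ given by $J_{t}x\cdot x'=t\cdot[x,x']$ satisfy $J_{t}^{2}=-|t|^{2}I$. We write $J_{1},\dots,J_{n}$ for the maps corresponding to the standard basis of $\R^{n}$. The dilations, the homogeneous dimension and the horizontal gradient are
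\[
\delta_{\lambda}(x,t)=(\lambda x,\lambda^{2}t),\qquad Q=m+2n,\qquad
\nabla_{G}=\nabla_{x}+\frac12\sum_{k=1}^{n}J_{k}x\,\partial_{t_{k}}.
\]
All functions are real-valued. Let $W^{1,2}_{0}(G)$ be the completion of $C_{0}^{\infty}(G)$ in the norm $\|\nabla_{G}u\|_{L^{2}}$. The Folland-Stein inequality \cite{fs} embeds this space in $L^{q}(G)$, where $q=\frac{2Q}{Q-2}$.

On the Heisenberg group the best constant of the embedding is due to Jerison and Lee \cite{jl}, and Frank and Lieb \cite{fl} later obtained it by a second variation argument. On a general H-type group, Garofalo and Vassilev \cite{gv} showed that suitable multiples of
\[
U(x,t)=\Big[\Big(1+\frac{|x|^{2}}{4}\Big)^{2}+|t|^{2}\Big]^{-\frac{Q-2}{4}},\qquad
U_{\lambda,\eta}(\xi)=\lambda^{\frac{Q-2}{2}}U(\delta_{\lambda}(\eta^{-1}\circ\xi))
\]
solve the Yamabe-type equation. Q. Yang \cite{y} proved that these functions are extremal.

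\begin{theorem}[Q. Yang]\label{th1.1}
For $u\in W^{1,2}_{0}(G)$,
\begin{equation}\label{1.1}
\int_{G}|\nabla_{G}u|^{2}dxdt\geq S_{m,n}\Big(\int_{G}|u|^{q}dxdt\Big)^{\frac2q},
\end{equation}
where $S_{m,n}=4^{-\frac{2n}{Q}}m(Q-2)\pi^{\frac{m+n}{Q}}\big(\Gamma(\frac{m+n}{2})/\Gamma(m+n)\big)^{2/Q}$. Equality holds on
\[
\cM=\{cU_{\lambda,\eta}:c\in\R,\ \lambda>0,\ \eta\in G\}.
\]
\end{theorem}

Set $\dist(u,\cM)=\inf_{g\in\cM}\|\nabla_{G}(u-g)\|_{L^{2}}$, and let $c(G)$ be the largest constant for which
\begin{equation}\label{1.2}
\int_{G}|\nabla_{G}u|^{2}dxdt-S_{m,n}\Big(\int_{G}|u|^{q}dxdt\Big)^{\frac2q}\geq c(G)\dist(u,\cM)^{2},\quad u\in W^{1,2}_{0}(G).
\end{equation}
On $\R^{d}$ the analogous constant is positive by Bianchi and Egnell \cite{be}, and it has order $1/d$ by Dolbeault, Esteban, Figalli, Frank and Loss \cite{deffl}. On the Heisenberg group, positivity was proved by Loiudice \cite{lo} (see also Liu and Zhang \cite{lz}). Chen, Lu, Tang and Wang \cite{cltw} obtained the order $1/Q$ there by means of bispherical harmonics and the CR Yamabe flow. Recently, Z. Yang \cite{zy} proved that $c(G)>0$ for each fixed H-type group, and that $c(G)\leq\frac{4}{Q+6}$. His proof of positivity is by compactness and gives no value for the constant.

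The purpose of this paper is to find the size of $c(G)$. Our first result strengthens Theorem \ref{th1.1} by an explicit remainder term of the optimal order.

\begin{theorem}\label{th1.2}
On every H-type group it holds that, for $u\in W^{1,2}_{0}(G)$,
\[
\int_{G}|\nabla_{G}u|^{2}dxdt\geq S_{m,n}\Big(\int_{G}|u|^{q}dxdt\Big)^{\frac2q}+\frac{1}{90Q}\dist(u,\cM)^{2}.
\]
\end{theorem}

The second result gives the optimal constant asymptotically. Let $\gamma$ be the standard Gaussian measure. Let $\kappa$ be the largest constant such that, for all $d\geq1$ and $f\in H^{1}(\R^{d},\gamma)$,
\begin{equation}\label{1.3}
\int|\nabla f|^{2}d\gamma-\frac12\int f^{2}\log\frac{f^{2}}{\int f^{2}d\gamma}\,d\gamma\geq\kappa\inf_{c\in\R,\,Y\in\R^{d}}\int(f-ce^{Y\cdot X})^{2}d\gamma(X).
\end{equation}
The positivity of $\kappa$ was proved in \cite{deffl}, by letting the dimension tend to infinity in the Euclidean stability inequality.

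\begin{theorem}\label{th1.3}
Along every sequence of H-type groups with $Q\to\infty$,
\[
\lim Q\,c(G)=4\kappa.
\]
\end{theorem}

To our knowledge, this limit has not appeared in the literature even for the Heisenberg groups.

Near $\cM$, the inequality (\ref{1.2}) is governed by the distinct eigenvalues $\mu_{1}<\mu_{2}<\cdots$ of
\[
-\Delta_{G}u=\mu U^{q-2}u,\qquad u\in W^{1,2}_{0}(G).
\]
By \cite[Theorem 1.3]{y}, $\mu_{1}=\frac{m(Q-2)}{4}$ is simple and $\mu_{2}=\frac{m(Q+2)}{4}$. It is shown in \cite{zy} that $\frac{2\mu_{2}}{2m+3n+7}\leq\mu_{3}-\mu_{2}\leq m$. For large $Q$ these two bounds differ by a factor of about four. On the way to Theorem \ref{th1.3} we remove this factor, and we obtain the corresponding nonlinear estimate in a neighborhood of $\cM$ whose size is independent of the group.

\begin{theorem}\label{th1.4}
(1) Along every sequence of H-type groups with $Q\to\infty$, we have $(\mu_{3}-\mu_{2})/m\to1$.

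(2) For each $\delta>0$ there are $\sigma>0$ and $Q_{0}$, depending only on $\delta$, such that
\[
\int_{G}|\nabla_{G}u|^{2}dxdt\geq S_{m,n}\Big(\int_{G}|u|^{q}dxdt\Big)^{\frac2q}+\frac{4-\delta}{Q}\dist(u,\cM)^{2}
\]
whenever $Q\geq Q_{0}$ and $\dist(u,\cM)^{2}\leq\sigma\|\nabla_{G}u\|_{L^{2}}^{2}$.
\end{theorem}

The number $4$ in (2) cannot be increased, since the best coefficient in the limit $\dist(u,\cM)\to0$ is at most $\frac{4}{Q+6}$ (see \cite{zy}).

\begin{remark}
We do not determine $c(G)$ for a fixed group, nor the numerical value of $\kappa$. Theorems \ref{th1.2} and \ref{th1.3} and inequality (\ref{4.1}) below give $\frac{1}{360}\leq\kappa\leq\log2$.
\end{remark}

A general H-type group has no conformal inversion, and the tools of \cite{cltw} are not available on it. We use instead that the parameters $(\lambda,\eta)$ form a harmonic manifold, the Damek-Ricci space. If $u$ is replaced by $uU_{\lambda,\eta}/U$, then $\int|u|^{q}$ becomes a harmonic function on this space. The argument of \cite{fl,y} amounts to computing the Laplacian of the energy along this deformation. We also compute the Laplacian of the distance to $\cM$, and Theorem \ref{th1.2} follows from a maximum principle.

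\section{Preliminaries on H-type groups}

Throughout the paper,
\[
h=\frac Q2,\quad \alpha=\frac{h-1}{2},\quad \beta=\frac{h+1}{2},\quad \varepsilon=q-2=\frac1\alpha,\quad N=m+n+1,\quad \Lambda=\frac{\alpha\beta}{N},
\]
and $R=|x|^{2}/4$, $W=(1+R)^{2}+|t|^{2}$, so that $U=W^{-\alpha}$. The dimension $m$ is even, so $h\geq2$ is an integer. Since $x,J_{1}x,\dots,J_{n}x$ are orthogonal, we have $n+1\leq m$, that is,
\begin{equation}\label{2.1}
\beta/N\leq3/8.
\end{equation}

Let $\nu$ be the probability measure proportional to $U^{q}dxdt$, and let $\|\cdot\|_{p}$ be the norm of $L^{p}(\nu)$. We work with $v=u/U$ in the Hilbert space $\cH=\{v:Uv\in W^{1,2}_{0}(G)\}$, with squared norm
\[
E(v)=\int_{G}|\nabla_{G}(Uv)|^{2}dxdt\Big/\int_{G}|\nabla_{G}U|^{2}dxdt
\]
and inner product $E(\cdot,\cdot)$. Then (\ref{1.1}) reads $\|v\|_{q}^{2}\leq E(v)$. The translations and normalized dilations of $u$ act on $\cH$, and we call them symmetries. The equation $-\Delta_{G}U=\mu_{1}U^{q-1}$ gives the ground state representation (see \cite[Lemma 2.1]{y})
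\begin{equation}\label{2.2}
E(v)=\|v\|_{2}^{2}+D(v),\qquad D(v)=\int d\Gamma_{v},\qquad d\Gamma_{v}=\frac{\varepsilon}{m}W|\nabla_{G}v|^{2}d\nu.
\end{equation}
Since $\mu_{2}/\mu_{1}=\beta/\alpha$, we also have
\begin{equation}\label{2.3}
\|r\|_{2}^{2}\leq\alpha D(r),\qquad E(r)\leq\beta D(r)\qquad\text{if }\int r\,d\nu=0.
\end{equation}

Let $S=G\times(0,\infty)$ and $o=(0,1)$. For $z=(\eta,a)\in S$, $\eta=(y,w)$, and $\xi=(x,t)\in G$, put
\begin{equation}\label{2.4}
b_{\xi}(z)=\log\frac{(a+|x-y|^{2}/4)^{2}+|t-w-\frac12[y,x]|^{2}}{aW(\xi)},\qquad e_{z}(\xi)=e^{-\alpha b_{\xi}(z)}.
\end{equation}
Thus $e_{z}=U_{\lambda,\eta}/U$ with $\lambda=a^{-1/2}$. With the metric $a^{-2}(a|dy|^{2}+|dw-\frac12[y,dy]|^{2}+da^{2})$, $S$ is the Damek-Ricci space of $G$. The symmetries permute the functions $e_{z}$, and in this way they act on $S$ transitively by isometries. We need the following known facts (see \cite{dr,btv,ady}, and \cite{acd} for (S3)).

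\begin{itemize}
\item[(S1)] $S$ is a simply connected harmonic manifold of dimension $N$ and nonpositive curvature. For each unit vector $V$, the Jacobi operator $\mathcal{R}_{V}$ satisfies $\tr\mathcal{R}_{V}=-\rho$, where $\rho=\frac m4+n$, and $\tr\mathcal{R}_{V}^{2}=\frac{m}{16}+n$. Moreover,
\[
4a\cosh^{2}\big(d(o,z)/2\big)=(1+a+|y|^{2}/4)^{2}+|w|^{2}.
\]
\item[(S2)] Each $b_{\xi}$ is a Busemann function. It is smooth and convex, $b_{\xi}(o)=0$, $|\nabla b_{\xi}|=1$ and $\Delta b_{\xi}=h$.
\item[(S3)] $\int e^{-\alpha b_{\xi}(z)-\beta b_{\xi}(z')}d\nu(\xi)=\varphi(d(z,z'))$, where the spherical function $\varphi$ is the smooth radial solution of $\Delta\varphi=-\alpha\beta\varphi$ with $\varphi(0)=1$.
\end{itemize}

By (S2), the first two derivatives of $b_{\xi}$ are bounded uniformly in $\xi$. This justifies all differentiations under the integral sign below. The function $\varphi$ is positive, hence strictly superharmonic, hence strictly decreasing in $d$. Taking $z=(0,e^{-d})$ and $z'=o$ in (S3) and using $Ue_{z}\leq e^{-\alpha d}(R^{2}+|t|^{2})^{-\alpha}$, we see that on a fixed group
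\begin{equation}\label{2.5}
\varphi(d)=O(e^{-\alpha d}),\qquad d\to\infty.
\end{equation}

For $v\in\cH$ we set
\[
F_{v}(z)=E(v,e_{z})=\int ve^{-\beta b(z)}d\nu,\qquad M(v)=\max_{z\in S}|F_{v}(z)|.
\]
The maximum exists because $F_{v}$ vanishes at infinity, by (\ref{2.5}) and the density of bounded functions in $\cH$. The functional $M$ is invariant under symmetries and $1$-Lipschitz. Since $E(e_{z})=1$, inequality (\ref{1.2}) takes the form
\begin{equation}\label{2.6}
E(v)-\|v\|_{q}^{2}\geq c(G)\big(E(v)-M(v)^{2}\big).
\end{equation}

The ground state representation with respect to $U_{\lambda,\eta}$ gives
\begin{equation}\label{2.7}
E(ve_{z})=\int v^{2}e^{-hb(z)}d\nu+\int e^{-2\alpha b(z)}d\Gamma_{v},\qquad \|ve_{z}\|_{q}^{q}=\int|v|^{q}e^{-hb(z)}d\nu,
\end{equation}
first for $v\in C_{0}^{\infty}(G)$ and then on $\cH$ by density. In particular, $ve_{z}\to v$ in $\cH$ as $z\to o$, since it converges weakly and the norms converge. By (S2),
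\begin{equation}\label{2.8}
z\mapsto\|ve_{z}\|_{q}^{q}\ \text{ is harmonic},\qquad \Delta_{z}E(ve_{z})\big|_{z=o}=-2\alpha D(v).
\end{equation}

Finally, we define a unit vector in $T_{o}S=\R^{N}$ by
\begin{equation}\label{2.9}
\omega(\xi)=-\nabla b_{\xi}(o)=\frac1W\big((1+R)x-J_{t}x,\ 2t,\ R^{2}+|t|^{2}-1\big).
\end{equation}
This is the Cayley transform of \cite{cdkr}.

\begin{lemma}\label{lm2.1}
Under $\nu$, the vector $\omega$ is uniformly distributed on $\mathbb{S}^{N-1}$. For $v\in\cH$,
\begin{equation}\label{2.10}
\int v^{2}\log\frac{v^{2}}{\|v\|_{2}^{2}}\,d\nu\leq hD(v),\qquad\Big|\int v^{2}\omega\,d\nu\Big|^{2}\leq\frac{2h}{N}\|v\|_{2}^{2}D(v).
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega=(\omega',\omega'')\in\R^{m}\times\R^{n+1}$. The map $(t,R)\mapsto\omega''$ is a M\"obius transformation of $\{R>0\}$ onto the unit ball, with Jacobian $(2/W)^{n+1}$, and $1-|\omega''|^{2}=4R/W$. The density of $(t,R)$ is proportional to $R^{m/2-1}W^{-h}$, so that of $\omega''$ is proportional to $(1-|\omega''|^{2})^{m/2-1}$. Given $(t,R)$, the vector $\omega'$ is uniform on a sphere, because $W^{-1/2}((1+R)I-J_{t})$ is orthogonal. This proves the first assertion. In particular,
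\begin{equation}\label{2.11}
\int e^{V\cdot\omega}d\nu\leq e^{|V|^{2}/(2N)},\qquad V\in\R^{N}.
\end{equation}
Let $\|v\|_{2}=1$. Jensen's inequality and (\ref{1.1}) give
\[
\int v^{2}\log v^{2}d\nu\leq h\log\|v\|_{q}^{2}\leq h\log(1+D(v))\leq hD(v).
\]
By the Gibbs variational principle and (\ref{2.11}), $V\cdot\int v^{2}\omega\,d\nu\leq hD(v)+|V|^{2}/(2N)$. It remains to optimize in $V$.
\end{proof}

The orthogonal complement of $1$ and the components of $\omega$, both in $\cH$ and with respect to $\nu$, is
\[
\cN=\Big\{r\in\cH:\int r\,d\nu=0,\ \int r\omega\,d\nu=0\Big\}.
\]
With $r\in\cN$ we associate the symmetric matrices
\[
B=N\int r\,\omega\otimes\omega\,d\nu,\qquad C=\Lambda^{-1}\Hess F_{r}(o).
\]
They are trace-free, as $|\omega|=1$ and $\Delta F_{r}=-\alpha\beta F_{r}$. We write $|\cdot|$ for the Hilbert-Schmidt norm and $\|\cdot\|_{\rm op}$ for the operator norm. The next lemma uses the embedding $z\mapsto e_{z}$ of a harmonic manifold into a sphere, an idea which goes back to Besse \cite[Chapter 6]{bes}.

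\begin{lemma}\label{lm2.2}
There is $k=k(G)\leq\frac{76}{9}$, with $k\to2$ as $Q\to\infty$, such that for $r\in\cN$,
\[
|B|^{2}\leq2\|r\|_{2}^{2},\qquad|C|^{2}\leq kE(r),\qquad\|C\|_{\rm op}^{2}\leq\frac{11}{3}E(r).
\]
Moreover, with $\varphi=\varphi(d(o,z))$,
\begin{equation}\label{2.12}
|F_{1+r}(z)|\leq\varphi+\sqrt{11E(r)/3}\;(1-\varphi),\qquad z\in S.
\end{equation}
\end{lemma}

\begin{proof}
The bound for $B$ follows from the Cauchy-Schwarz inequality and the identities
\[
|B|^{2}=N\int r\,(B\omega\cdot\omega)\,d\nu,\qquad\int(B\omega\cdot\omega)^{2}d\nu=\frac{2|B|^{2}}{N(N+2)}.
\]

The radial Laplacian on $S$ is $\partial_{d}^{2}+(\frac{N-1}{d}+\frac{\rho d}{3}+O(d^{3}))\partial_{d}$. Hence
\[
\varphi(d)=1-\frac{\Lambda}{2}d^{2}+\varphi_{4}d^{4}+O(d^{6}),\qquad\varphi_{4}=\frac{\Lambda(N\Lambda+2\rho/3)}{8(N+2)}.
\]
We note that
\begin{equation}\label{2.13}
\frac{\rho}{\Lambda}=\frac{N(6h+2-2N)}{h^{2}-1}\leq8.
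\end{equation}
Indeed, equality holds for $h=2$, where $N=4$. For $h\geq3$ the numerator is at most $(3h+1)^{2}/2\leq8(h^{2}-1)$.

The map $z\mapsto e_{z}\in\cH$ is smooth, since its Gram kernel $E(e_{z},e_{z'})=\varphi(d(z,z'))$ is smooth. Fix a unit vector $V$ and let $c(\tau)=e_{\exp_{o}(\tau V)}$. Then $E(c(\tau),c(\tau'))=\varphi(\tau-\tau')$. So $c$ and $c'/\sqrt\Lambda$ are orthonormal, and $c+c''/\Lambda$ is orthogonal to both, with squared norm
\[
\frac{24\varphi_{4}}{\Lambda^{2}}-1=2+\frac{2\rho/\Lambda-6}{N+2}\leq\frac{11}{3}.
\]
As $CV\cdot V=E(r,c(0)+c''(0)/\Lambda)$, this bounds $\|C\|_{\rm op}$.

Let $\psi=(1-\varphi^{2}-\varphi'^{2}/\Lambda)^{1/2}$. The number $\psi(\tau)$ is the distance from $c(0)$ to the span of $c(\tau),c'(\tau)$, and also the distance from $c(\tau)$ to the span of $c(0),c'(0)$. By the first description, for $\tau>0$,
\[
(\psi^{2})'=-2\varphi'E\big(c(0),c(\tau)+c''(\tau)/\Lambda\big)\leq-2\varphi'\sqrt{11/3}\;\psi.
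\]
Thus $\psi\leq\sqrt{11/3}\,(1-\varphi)$. By the second description, $|E(r,c(\tau))|\leq E(r)^{1/2}\psi(\tau)$. This proves (\ref{2.12}).

It remains to bound $|C|$. Choose normal coordinates at $o$ in which $C=|C|\operatorname{diag}(a_{i})$, with $\sum a_{i}=0$ and $\sum a_{i}^{2}=1$. Then $\Lambda|C|=E(r,g)$, where $g=\sum a_{i}\partial_{i}^{2}e_{z}|_{z=o}$. Let $K_{ij}$ be the sectional curvatures of the coordinate planes. We apply $\sum a_{i}\partial_{i}^{2}$ to the Gram kernel in each variable, and use
\[
d(\exp_{o}V,\exp_{o}V')^{2}=|V-V'|^{2}-\tfrac13\mathrm{Rm}(V,V',V',V)+O((|V|+|V'|)^{5}).
\]
The result is
\[
E(g)=16\varphi_{4}+\frac{2\Lambda}{3}\Sigma,\qquad\Sigma=\sum_{i\neq j}a_{i}a_{j}K_{ij}.
\]
Since $K_{ij}\leq0$, we have $\Sigma\leq\frac12\sum_{i\neq j}(a_{i}^{2}+a_{j}^{2})|K_{ij}|=\rho$. Also, (S1) gives for each $i$
\[
\sum_{j\neq i}\Big(K_{ij}+\frac14\Big)^{2}\leq\frac{m}{16}+n-\frac\rho2+\frac{m+n}{16}=\frac{9n}{16}.
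\]
Together with $\sum_{i\neq j}a_{i}a_{j}=-1$, this yields $\Sigma\leq\frac14+\frac34\sqrt{nN}$. We may therefore take
\[
k=2+\frac{4\rho/(3\Lambda)-4}{N+2}+\frac{2}{3\Lambda}\min\Big\{\rho,\ \frac14+\frac34\sqrt{nN}\Big\}.
\]
By (\ref{2.13}), $k\leq2+\frac{10}{9}+\frac{16}{3}=\frac{76}{9}$. The Radon-Hurwitz bound gives $n\leq2\log_{2}m+1$ (see \cite{k}). Hence $\Lambda\sim N/16$ and $k\to2$ as $Q\to\infty$.
\end{proof}

We set
\[
A(G)=\frac{\beta}{N}\sup_{r\in\cN\setminus\{0\}}\frac{|B+C|^{2}}{D(r)}.
\]
By Lemma \ref{lm2.2} and (\ref{2.3}), $|B+C|^{2}\leq(\sqrt{2\alpha}+\sqrt{k\beta})^{2}D(r)\leq(2+k)hD(r)$. Thus (\ref{2.1}) gives
\begin{equation}\label{2.14}
A(G)\leq\frac38\cdot\frac{94}{9}\,h\leq4h.
\end{equation}

\begin{lemma}\label{lm2.3}
Let $v=1+r$ with $r\in\cN$ and $s=E(r)\leq\frac15$. Then $M(v)=1$. The functions $E(z)=E(ve_{z})$ and $M(z)=M(ve_{z})$ are $C^{2}$ near $o$, and at $o$,
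\[
|\nabla E|^{2}\leq5h\alpha sD(r),\qquad\nabla M=0,\qquad\Delta M\leq\frac{\alpha A(G)D(r)}{1-\sqrt{11s/3}}.
\]
\end{lemma}

\begin{proof}
By (\ref{2.7}), $\nabla E(o)=h\int r^{2}\omega\,d\nu+2\alpha\int\omega\,d\Gamma_{r}$. Using (\ref{2.10}), the Cauchy-Schwarz inequality and $\|r\|_{2}^{2}+D(r)=s$, we get
\[
|\nabla E|^{2}\leq D(r)\Big(\sqrt{2h^{3}/N}\,\|r\|_{2}+2\alpha\sqrt{D(r)}\Big)^{2}\leq2\alpha\Big(\frac{h^{3}}{\alpha N}+2\alpha\Big)sD(r).
\]
By (\ref{2.1}) and $h\geq2$, the last bracket is at most $\frac{3h^{3}}{2(h^{2}-1)}+h-1\leq\frac{5h}{2}$.

By (\ref{2.12}), $M(v)=F_{v}(o)=1$, and $|F_{v}|$ is bounded away from $1$ outside any neighborhood of $o$. The matrix $\Hess F_{v}(o)=-\Lambda(I-C)$ is negative definite. Consider the $C^{2}$ function
\[
F(z,z')=F_{ve_{z}}(z')=\int ve^{-\alpha b(z)-\beta b(z')}d\nu.
\]
As $z\to o$, $F(z,\cdot)\to F_{v}$ uniformly on $S$. So for $z$ near $o$ we have $M(z)=F(z,z'(z))$, where $z'(z)$ is the $C^{1}$ branch of critical points given by the implicit function theorem. Hence $\nabla M(z)=\partial_{z}F(z,z'(z))$, and $M$ is $C^{2}$. In normal coordinates, at $(o,o)$,
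\[
\partial_{z}F=0,\qquad\Delta_{z}F=-N\Lambda,\qquad\partial_{z}\partial_{z'}F=\Lambda(I+B),\qquad\partial_{z'}^{2}F=-\Lambda(I-C).
\]
Therefore $\nabla M(o)=0$ and
\[
\Delta M(o)=\Lambda\Big(\tr\big[(I+B)(I-C)^{-1}(I+B)\big]-N\Big)=\Lambda\tr\big[(B+C)(I-C)^{-1}(B+C)\big].
\]
For the last equality, write $I+B=(I-C)+(B+C)$ and use $\tr B=\tr C=0$. The right side is at most $\Lambda|B+C|^{2}/(1-\|C\|_{\rm op})$, and the lemma follows from Lemma \ref{lm2.2}.
\end{proof}

\section{Proof of Theorem \ref{th1.2}}

In this section the group is fixed. The first lemma plays the role that flows play in \cite{deffl,cltw}. Its last step is the argument of Frank and Lieb \cite{fl}, with the centering functional used in \cite{zy}.

\begin{lemma}\label{lm3.1}
Let $0<\sigma<1$. Every maximizing sequence for
\[
\sup\{\|v\|_{q}:E(v)=1,\ M(v)^{2}\leq\sigma\}
\]
satisfies $M(v_{i})^{2}\to\sigma$.
\end{lemma}

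\begin{proof}
We first recall Hedberg's argument. For $u\in W^{1,2}_{0}(G)$, let $u_{\xi,\tau}$ be the mean of $u$ on the metric ball of center $\xi$ and radius $\tau$. Set $[u]=\sup_{\xi,\tau}\tau^{(Q-2)/2}|u_{\xi,\tau}|$, and let $g$ be the maximal function of $|\nabla_{G}u|$. The Poincar\'e inequality \cite{je} gives $|u(\xi)-u_{\xi,\tau}|\lesssim\tau g(\xi)$ almost everywhere. Optimizing in $\tau$ yields $|u|^{q}\lesssim[u]^{q-2}g^{2}$, and so
\[
\int_{G}|u|^{q}dxdt\lesssim[u]^{q-2}\int_{G}|\nabla_{G}u|^{2}dxdt.
\]

Suppose that $M(v_{i})^{2}\to\sigma'<\sigma$ along a subsequence. By the last inequality, after applying symmetries and passing to a further subsequence, $v_{i}=v+w_{i}$ with $v\neq0$ and $w_{i}\to0$ weakly and almost everywhere. Let $E(w_{i})\to e$ and $\|w_{i}\|_{q}^{q}\to e'$. If $\tilde v$ is close to $v$, then the normalization of $\tilde v+w_{i}$ is admissible for large $i$. By the Brezis-Lieb lemma \cite{bl}, $v$ is a local maximum point of
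\[
\tilde v\mapsto\frac{\|\tilde v\|_{q}^{q}+e'}{(E(\tilde v)+e)^{q/2}}.
\]
If $e>0$, restrict this quotient to multiples of $v$ and use the variable $\tau=E(\tilde v)/(E(\tilde v)+e)\in(0,1)$. It becomes $c_{1}\tau^{q/2}+c_{2}(1-\tau)^{q/2}$ with $c_{1}>0$ and $c_{2}\geq0$, which is strictly convex and has no local maximum. Hence $e=e'=0$, $M(v)^{2}=\sigma'$, and $v$ is a local minimum point of $E/\|\cdot\|_{q}^{2}$.

Write $d=d(o,z)$. We have $|b_{\xi}(z)|\leq d$, and by (\ref{2.5}),
\[
\nu\{\xi:b_{\xi}(z)\leq d/2\}\leq e^{\alpha d/2}\varphi(d)\to0,\qquad d\to\infty.
\]
Thus $\int b(z)|v|^{q}d\nu\to\infty$, and this function of $z$ attains its minimum. A symmetry moves the minimum point to $o$, and then $\int|v|^{q}\omega\,d\nu=0$. Now $\|ve_{z}\|_{q}^{q}$ is harmonic and has zero gradient at $o$, while $E(ve_{z})/\|ve_{z}\|_{q}^{2}$ has a local minimum there. By (\ref{2.8}), $D(v)=0$. So $v$ is constant and $M(v)^{2}=E(v)=1$, a contradiction.
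\end{proof}

The next lemma is our maximum principle. The exclusion of a second bubble in its proof is in the spirit of K\"onig \cite{ko}.

\begin{lemma}\label{lm3.2}
Let $0<s_{0}\leq\frac15$, and let $\chi\in C^{2}([0,\infty))$ be convex and vanish on $[s_{0},\infty)$. Suppose that
\begin{equation}\label{3.1}
-\chi'+A(G)\frac{\chi-(1+s)\chi'}{1-\sqrt{11s/3}}+\frac{5h}{2}s\chi''\leq1-5s,\qquad0<s\leq s_{0},
\end{equation}
and
\begin{equation}\label{3.2}
1+\chi'(0)>(1+\chi(0))\Big(1-\frac1h\Big)s_{0}^{\varepsilon/2}.
\end{equation}
Then for all $v\in\cH$,
\[
\Phi(v):=E(v)+M(v)^{2}\chi\Big(\frac{E(v)}{M(v)^{2}}-1\Big)\geq(1+\chi(0))\|v\|_{q}^{2},
\]
where the term containing $\chi$ is read as zero if $M(v)=0$.
\end{lemma}

\begin{proof}
Note that $\chi\geq0$ and $\chi'\leq0$. Let $I_{0}=\inf_{v\neq0}\Phi(v)/\|v\|_{q}^{2}$, so that $I_{0}\leq\Phi(1)=1+\chi(0)$.

We first find a minimizer. On the set where $M^{2}\leq E/(1+s_{0})$ we have $\Phi=E$. By Lemma \ref{lm3.1}, there is therefore a minimizing sequence $v_{i}$ with $E(v_{i})/M(v_{i})^{2}-1\to s_{*}\leq s_{0}$. Using symmetries and homogeneity, we arrange that $M(v_{i})=F_{v_{i}}(o)=1$. Then $v_{i}=1+r_{i}$ with $r_{i}\in\cN$ and $E(r_{i})\to s_{*}$. We may assume that $r_{i}\to r\in\cN$ weakly and almost everywhere. Put $v=1+r$, $s=E(r)$ and $e=s_{*}-s\in[0,s_{0}]$.

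Since $\|v\|_{q}\geq\int v\,d\nu=1$, the Brezis-Lieb lemma and (\ref{1.1}) give
\[
\lim\|v_{i}\|_{q}^{2}\leq\big(\|v\|_{q}^{q}+e^{q/2}\big)^{2/q}\leq\|v\|_{q}^{2}+\Big(1-\frac1h\Big)s_{0}^{\varepsilon/2}e.
\]
On the other hand, $M(v)=1$ by Lemma \ref{lm2.3}, and so by convexity,
\[
I_{0}\lim\|v_{i}\|_{q}^{2}=1+s_{*}+\chi(s_{*})\geq\Phi(v)+(1+\chi'(0))e\geq I_{0}\|v\|_{q}^{2}+(1+\chi'(0))e.
\]
By (\ref{3.2}), $e=0$. Hence $v$ is a minimizer.

Suppose that $s>0$, so that $D(r)>0$. The function $\Phi(ve_{z})^{q/2}-I_{0}^{q/2}\|ve_{z}\|_{q}^{q}$ is nonnegative and vanishes at $o$, and its second term is harmonic. Since $\frac q2-1=\frac{1}{2\alpha}$ and $\nabla M(o)=0$, we obtain at $o$
\[
0\leq\Delta\Phi+\frac{|\nabla\Phi|^{2}}{2\alpha\Phi}=(1+\chi')\Delta E+2\big(\chi-(1+s)\chi'\big)\Delta M+\Big(\chi''+\frac{(1+\chi')^{2}}{2\alpha\Phi}\Big)|\nabla E|^{2}.
\]
Here $0<1+\chi'\leq1$ and $\Phi\geq1+s$. We insert (\ref{2.8}) and Lemma \ref{lm2.3}, divide by $2\alpha D(r)$, and use $\frac{5h}{4\alpha}\leq5$. This gives
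\[
0\leq-1-\chi'+A(G)\frac{\chi-(1+s)\chi'}{1-\sqrt{11s/3}}+\frac{5h}{2}s\chi''+\frac{5s}{1+s}.
\]
By (\ref{3.1}), the right side is at most $\frac{5s}{1+s}-5s<0$. Therefore $s=0$, $v=1$ and $I_{0}=1+\chi(0)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1.2}.}
Take $s_{0}=\frac15$ and $\chi(s)=\theta(1-5s)_{+}^{3}$, where $\theta=\frac{1}{175h}$. With $\tau=5s\in(0,1]$,
\[
-\chi'=15\theta(1-\tau)^{2},\quad\chi-(1+s)\chi'=\theta(1-\tau)^{2}(16+2\tau),\quad\frac{5h}{2}s\chi''=75h\theta\tau(1-\tau).
\]
We have $1-\tau\leq\frac43(1-\sqrt{11\tau/15})$, because the polynomial $3X^{2}-4\sqrt{11/15}\,X+1$ has no real root. By (\ref{2.14}), the left side of (\ref{3.1}) is therefore at most
\[
\theta(1-\tau)\big[15(1-\tau)+96h+75h\tau\big]\leq171h\theta(1-\tau)\leq1-\tau.
\]
Condition (\ref{3.2}) holds since $16\theta<1/h$. Lemma \ref{lm3.2} and $\chi\leq\theta$ now give
\[
(1+\theta)\|v\|_{q}^{2}\leq E(v)+\theta M(v)^{2}.
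\]
This is (\ref{2.6}) with the constant $\frac{\theta}{1+\theta}=\frac{1}{175h+1}\geq\frac{1}{90Q}$. \qed

\section{Proof of Theorems \ref{th1.3} and \ref{th1.4}}

We now consider an arbitrary sequence of H-type groups with $Q\to\infty$. Then $m\to\infty$, $n=O(\log m)$ and $\varepsilon\sim4/Q$. Functions and points depend on the index of the sequence, which we omit. The symbols $o$ and $O$ refer to this limit. As the sequences are arbitrary, the resulting estimates are uniform.

On the Gaussian side, set
\[
g_{Y}(X)=e^{Y\cdot X-|Y|^{2}},\qquad M_{\gamma}(f)=\sup_{Y}\Big|\int fg_{Y}d\gamma\Big|.
\]
Then $\int g_{Y}^{2}d\gamma=1$ and $\int g_{Y}d\gamma=e^{-|Y|^{2}/2}$, and the infimum in (\ref{1.3}) equals $\int f^{2}d\gamma-M_{\gamma}(f)^{2}$. For $f=g_{Y}+g_{-Y}$ and $|Y|\to\infty$, this infimum tends to $1$ and the left side of (\ref{1.3}) tends to $\log2$. Hence
\begin{equation}\label{4.1}
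\kappa\leq\log2.
\end{equation}

Let $L=m^{1/10}$. For $X=(X',X'')\in\R^{m}\times\R^{n+1}$ with $X'\neq0$ and $|X''|\leq2L$, define $\xi(X)=(x,t)\in G$ by
\[
\frac{x}{|x|}=\frac{X'}{|X'|},\qquad(t,R-1)=\frac{2X''}{\sqrt m}.
\]
We also regard $X''$ as a function on $G$. Under $\nu$, the direction $x/|x|$ is uniform and independent of $X''$. By Taylor's formula, the density of $X''$ on $\{|X''|\leq2L\}$ is proportional to
\[
R^{m/2-1}(W/4)^{-h}=\exp\Big(-\frac{|X''|^{2}}{2}+O\Big(\frac{L^{3}}{\sqrt m}\Big)\Big).
\]
The set $\{|X''|\leq L\}$ has measure $1-o(1)$ for $\gamma$. The same holds for $\nu$, because $|\omega''|^{2}=((R-1)^{2}+|t|^{2})/W$ has mean $(n+1)/N$. Consequently, the ratio of the two densities of $X''$ tends to $1$ uniformly on $\{|X''|\leq2L\}$.

Let $\zeta$ be a smooth function of $X''$ with values in $[0,1]$, equal to $1$ for $|X''|\leq L$ and to $0$ for $|X''|\geq2L$, with gradient $O(1/L)$. Put $\cT v=(\zeta v)\circ\xi$. By the above, $\cT:L^{p}(\nu)\to L^{p}(\gamma)$ has norm at most $1+o(1)$. Moreover,
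\begin{equation}\label{4.2}
\int\cT v\,\cT\tilde v\,d\gamma=\int v\tilde v\,d\nu+o(1)
\end{equation}
if $v$ and $\tilde v$ are bounded in $L^{2}(\nu)$ and $v^{2}$ or $\tilde v^{2}$ is uniformly integrable.

For $Y\in\R^{N}$, let $z_{Y}=(y,w,1+\vartheta)$, where $(y,w,\vartheta)=4Y/\sqrt m$. By the distance formula in (S1), $m\,d(o,z)^{2}$ is bounded if and only if $z=z_{Y}$ with $Y$ bounded.

\begin{lemma}\label{lm4.1}
(1) If $Y$ is bounded, then $e^{-\beta b(z_{Y})}$ and $\sqrt m\,Y\cdot\omega$ are bounded in $L^{4}(\nu)$, and
\[
\cT e^{-\beta b(z_{Y})}-g_{Y}\to0,\qquad\cT(\sqrt m\,Y\cdot\omega)-Y\cdot X\to0\qquad\text{in }L^{2}(\gamma).
\]

(2) If $m\,d(o,z)^{2}\to\infty$, then $\int e^{-\beta b(z)}d\nu\to0$.

(3) If $\|v\|_{2}\leq1$ and $D(v)=O(\varepsilon)$, then there is $f\in H^{1}(\R^{N},\gamma)$ with
\[
\|f-\cT v\|_{L^{2}(\gamma)}\to0,\qquad\int|\nabla f|^{2}d\gamma\leq\frac{D(v)}{\varepsilon}+o(1).
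\]
\end{lemma}

\begin{proof}
(1) Convexity gives $b_{\xi}(z)\geq-\omega(\xi)\cdot\exp_{o}^{-1}z$, so the $L^{4}$ bounds follow from (\ref{2.11}). It is then enough to prove convergence in probability. In probability, we have
\[
R-1=O(m^{-1/2}),\quad|t|=O(\sqrt{n/m}),\quad x\cdot y=O(1/m),\quad|[y,x]|=O(\sqrt n/m),
\]
and $x=(2+o(1))X'/\sqrt m$. Expanding (\ref{2.4}), we find
\[
b(z_{Y})=-\frac12\big(x\cdot y+t\cdot w+(R-1)\vartheta\big)+\frac14\big(|y|^{2}+|w|^{2}+\vartheta^{2}\big)+o(1/m).
\]
As $\beta\sim m/4$, this says that $-\beta b(z_{Y})=Y\cdot X-|Y|^{2}+o(1)$. The same estimates and (\ref{2.9}) give $\sqrt m\,Y\cdot\omega=Y\cdot X+o(1)$.

(2) The integral equals $\varphi(d(o,z))$, and $\varphi$ is decreasing. So it is eventually at most $\int e^{-\beta b(z_{Y})}d\nu=e^{-|Y|^{2}/2}+o(1)$, for any fixed value of $|Y|$.

(3) Following \cite{zy}, we decompose $v=\sum_{\ell}v_{\ell}$ into spherical harmonics of degree $\ell$ in $x/|x|$. With $\Theta_{k}=J_{k}x\cdot\nabla_{x}$ and $\nabla_{\mathbb{S}}$ the gradient on $\mathbb{S}^{m-1}$,
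\begin{equation}\label{4.3}
|\nabla_{G}u|^{2}=R|\partial_{R}u|^{2}+\frac{|\nabla_{\mathbb{S}}u|^{2}}{4R}+R|\nabla_{t}u|^{2}+\sum_{k=1}^{n}\Theta_{k}u\,\partial_{t_{k}}u.
\end{equation}
The $\Theta_{k}$ are rotation fields, so different degrees are orthogonal for $E$ and for $D$. For $|\tau|=1$ the flow of $\sum\tau_{k}\Theta_{k}$ is $x\mapsto x\cos\phi+J_{\tau}x\sin\phi$. Hence this operator has norm at most $\ell$ on harmonics of degree $\ell$.

Let $u$ have degree $\ell$. By Plancherel's theorem in $t$, the integral of the last term of (\ref{4.3}) is bounded in absolute value by $\int(\ell^{2}u^{2}/(4R)+R|\nabla_{t}u|^{2})dxdt$. The second term contributes $\ell(\ell+m-2)\int u^{2}/(4R)\,dxdt$. Using the radial Hardy inequality in $\R^{m}$ for the first term, and then $4R\leq W$, we obtain
\[
\int_{G}|\nabla_{G}u|^{2}dxdt\geq\Big(\frac{(m-2)^{2}}{4}+\ell(m-2)\Big)\int_{G}\frac{u^{2}}{W}dxdt.
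\]
For $u=Uv_{\ell}$ this implies
\[
\frac{D(v_{\ell})}{\varepsilon}\geq\Big(\frac{m-2}{m}\ell-\frac{n+1}{2}\Big)\|v_{\ell}\|_{2}^{2}.
\]
Since $n=o(L)$, the function $\Pi v=\sum_{\ell\leq L}v_{\ell}$ satisfies $\|v-\Pi v\|_{2}\to0$.

Set $\tilde v=\zeta\Pi v$ and $f=\cT\Pi v=\tilde v\circ\xi$. Since $D(\Pi v)\leq D(v)$ and $W|\nabla_{G}\zeta|^{2}/m=O(L^{-2})$, we have $D(\tilde v)/\varepsilon\leq D(v)/\varepsilon+o(1)$. On the support of $\zeta$, $R\to1$ and $W\to4$ uniformly. Moreover $\sum_{k}\|\Theta_{k}\tilde v\|_{2}^{2}\leq nL^{2}=o(m)$. Thus (\ref{2.2}) and (\ref{4.3}) give
\[
\frac{D(\tilde v)}{\varepsilon}=\frac{1+o(1)}{m}\int\big(4|\nabla_{t,R}\tilde v|^{2}+|\nabla_{\mathbb{S}}\tilde v|^{2}\big)d\nu+o(1)=(1+o(1))\int|\nabla f|^{2}d\gamma+o(1).
\]
In the last step we used $\int|X'|^{-2}d\gamma=1/(m-2)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1.4}.}
(1) Let $r\in\cN$ with $\|r\|_{2}=1$ and $D(r)=O(\varepsilon)$. By (\ref{2.10}), $r^{2}$ is uniformly integrable. Let $f$ be given by Lemma \ref{lm4.1}(3). By (\ref{4.2}) and Lemma \ref{lm4.1}(1),
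\[
\int f^{2}d\gamma\to1,\qquad\int f\,d\gamma\to0,\qquad\Big|\int fX\,d\gamma\Big|\to0.
\]
The Hermite expansion gives $\int|\nabla f|^{2}d\gamma\geq2-o(1)$. It follows that
\begin{equation}\label{4.4}
D(r)\geq(2-o(1))\varepsilon\|r\|_{2}^{2}\qquad\text{uniformly in }r\in\cN.
\end{equation}
If $Ur$ is an eigenfunction for $\mu_{3}$, then $r\in\cN$ and $\mu_{3}=\mu_{1}+mD(r)/(\varepsilon\|r\|_{2}^{2})$. Hence $\mu_{3}-\mu_{2}\geq(1-o(1))m$. The bound $\mu_{3}-\mu_{2}\leq m$ is \cite[Proposition 5.4]{zy}.

(2) By (\ref{4.4}), $E(r)\leq(\frac14+o(1))hD(r)$ on $\cN$. By Lemma \ref{lm2.2}, $|B+C|^{2}\leq(8+o(1))E(r)$. Since $\beta/N\to\frac14$, we get
\[
A(G)\leq\Big(\frac12+o(1)\Big)h.
\]
Fix $0<\delta'<1$ and put $c=2(1-\delta')$. Choose $s_{0}\in(0,e^{-2}]$ so small that
\[
\frac{(1-\delta')(1+s_{0})}{1-2\sqrt{s_{0}}}+5s_{0}\leq1-\frac{\delta'}{2}.
\]
As $\int_{0}ds/s$ diverges, there are $s_{1}>0$ and a smooth convex $\chi_{0}$ such that $\chi_{0}'=-c$ on $[0,s_{1}]$, $\chi_{0}=0$ on $[s_{0},\infty)$, and $s\chi_{0}''\leq\delta'/10$. These choices depend only on $\delta'$.

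Take $\chi=\chi_{0}/h$. The function $\chi-(1+s)\chi'$ is nonincreasing, so it is at most $c(1+s_{0})/h$. Hence (\ref{3.1}) holds for large $Q$. So does (\ref{3.2}), as one sees by expanding in $1/h$ and using $c(1+s_{0})<3\leq1+\log(1/s_{0})$. If $E(v)\leq(1+s_{1})M(v)^{2}$, Lemma \ref{lm3.2} gives
\[
(1+\chi(0))\|v\|_{q}^{2}\leq E(v)+\chi(0)M(v)^{2}-\frac ch\big(E(v)-M(v)^{2}\big).
\]
Since $M(v)^{2}\leq E(v)$ and $\chi(0)\leq2/h$, we conclude that
\[
E(v)-\|v\|_{q}^{2}\geq\frac{4(1-\delta')}{Q+4}\big(E(v)-M(v)^{2}\big).
\]
This proves (2), with $\delta'<\delta/4$ and $\sigma=s_{1}/(1+s_{1})$. \qed

\medskip

For functions far from $\cM$ it is convenient to use the deficit
\[
\cD(v)=E(v)^{q/2}-\|v\|_{q}^{q}\geq0.
\]
If $E(v)=1$, then
\begin{equation}\label{4.5}
\frac2q\cD(v)\leq E(v)-\|v\|_{q}^{2}\leq\cD(v).
\end{equation}
Put $P(\tau)=|\tau|^{q}-\tau^{2}$. Uniformly for $E(v)$ in a bounded set,
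\begin{equation}\label{4.6}
\cD(v)=D(v)+\frac\varepsilon2E(v)\log E(v)-\int P(v)\,d\nu+O(\varepsilon^{2}).
\end{equation}
In particular, if $v$ is uniformly bounded and $D(v)=O(\varepsilon)$, then
\begin{equation}\label{4.7}
\frac{\cD(v)}{\varepsilon}=\frac{D(v)}{\varepsilon}-\frac12\int v^{2}\log\frac{v^{2}}{\|v\|_{2}^{2}}\,d\nu+o(1).
\end{equation}

\begin{lemma}\label{lm4.2}
Let $T$ be fixed. If $|v|\leq T$ and $E(v)\leq1$, then
\[
\cD(v)/\varepsilon\geq\kappa\big(E(v)-M(v)^{2}\big)-o(1).
\]
\end{lemma}

\begin{proof}
We may assume $\cD(v)\leq\varepsilon$. Then $D(v)=O(\varepsilon)$ by (\ref{4.6}). Take $f$ from Lemma \ref{lm4.1}(3). Truncating it, we may assume $|f|\leq T$. For every continuous function $\psi$ we then have $\int\psi(f)d\gamma-\int\psi(v)d\nu\to0$. Hence (\ref{4.7}) and (\ref{1.3}) give
\[
\cD(v)/\varepsilon\geq\kappa\big(E(v)-M_{\gamma}(f)^{2}\big)-o(1).
\]
For bounded $Y$, Lemma \ref{lm4.1}(1) and (\ref{4.2}) give $\int fg_{Y}d\gamma=F_{v}(z_{Y})+o(1)$. For $|Y|\to\infty$ we have $|\int fg_{Y}d\gamma|\leq Te^{-|Y|^{2}/2}\to0$. So $M_{\gamma}(f)\leq M(v)+o(1)$.
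\end{proof}

Next we remove the boundedness assumption. We cut $v$ at a suitable height, a device used for the local analysis in \cite{deffl}. Lemma \ref{lm3.1} ensures that the lower part carries a definite share of the energy.

\begin{lemma}\label{lm4.3}
If $E(v)=1$, then $\cD(v)/\varepsilon\geq\kappa(1-M(v)^{2})-o(1)$.
\end{lemma}

\begin{proof}
Fix $0<\sigma<1$ and set
\[
\Omega(G)=\sup_{E(v)=1}\Big\{\kappa\big(1-\max\{M(v)^{2},\sigma\}\big)-\frac{\cD(v)}{\varepsilon}\Big\}\in[0,\kappa].
\]
Since $\sigma$ is arbitrary, it suffices to show that every limit point $\Omega$ of $\Omega(G)$ is zero. We pass to subsequences freely. By Lemma \ref{lm3.1}, we can choose $v$ with $E(v)=1$ and
\begin{equation}\label{4.8}
M(v)^{2}\to\sigma_{*}\geq\sigma,\qquad\cD(v)/\varepsilon\to\kappa(1-\sigma_{*})-\Omega.
\end{equation}
After a symmetry, $M(v)=|\int v\,d\nu|$. We may also assume that $v$ converges in law under $\nu$ to a random variable $Z$. Let $p=\mathbb{E}Z^{2}\leq1$. Since $\int v\,d\nu\to\mathbb{E}Z$, we have $p\geq\sigma_{*}$.

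\emph{Step 1: the choice of the height.} Let $\psi(T)=T\,\mathbb{E}[|Z|\log|Z|;|Z|>T]$. By Fubini's theorem,
\[
\int_{e}^{\infty}\frac{\psi(T)}{T\log T}dT\lesssim\mathbb{E}Z^{2}<\infty.
\]
So $\psi(T)\to0$ along some sequence of values $T\to\infty$ which are not atoms of $|Z|$. Write
\[
v_{1}=\max\{-T,\min\{v,T\}\},\qquad v_{2}=v-v_{1}.
\]
Then $D(v)=D(v_{1})+D(v_{2})$ and $1=E(v_{1})+E(v_{2})+2\int v_{1}v_{2}d\nu$, with $v_{1}v_{2}\geq0$. By a diagonal argument, we can let $T\to\infty$ through the above values so slowly that the conclusion of Lemma \ref{lm4.2} holds for $v_{1}$, and
\begin{equation}\label{4.9}
T\int_{\{|v|>T\}}|v|^{1+\varepsilon}\log|v|\,d\nu\to0,\qquad\|v_{1}\|_{2}^{2}\to p,\qquad T^{\varepsilon}\to1.
\end{equation}
In particular, $v_{1}^{2}$ is uniformly integrable and $\int v_{1}v_{2}d\nu\to0$.

\emph{Step 2: splitting the deficit.} On $\{|v|>T\}$,
\begin{align*}
P(v)-P(v_{1})-P(v_{2})&=\int_{0}^{T}\!\!\int_{0}^{|v_{2}|}P''(\tau+\tau')\,d\tau'd\tau\\
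&\leq T|v|\big(q(q-1)|v|^{\varepsilon}-2\big)\lesssim\varepsilon T|v|^{1+\varepsilon}\log|v|,
\end{align*}
with an absolute constant. Elsewhere the left side vanishes. By (\ref{4.6}) and (\ref{4.9}),
\begin{equation}\label{4.10}
\cD(v)\geq\cD(v_{1})+\cD(v_{2})-\frac\varepsilon2\sum_{i=1}^{2}E(v_{i})\log E(v_{i})-o(\varepsilon).
\end{equation}
Thus $\cD(v_{1})=O(\varepsilon)$, and (\ref{4.6}) gives $D(v_{1})\leq T^{\varepsilon}-1+O(\varepsilon)\to0$. It follows that $E(v_{1})\to p$ and $E(v_{2})\to1-p$.

\emph{Step 3: $M(v_{i})\leq M(v)+o(1)$ for $i=1,2$.} As $F_{v}=F_{v_{1}}+F_{v_{2}}$, it is enough to show that $\min\{|F_{v_{1}}(z)|,|F_{v_{2}}(z)|\}\to0$ for every sequence of points $z$. If $m\,d(o,z)^{2}$ is bounded, Lemma \ref{lm4.1}(1) gives
\[
|F_{v_{2}}(z)|\leq\|v_{2}\|_{2}\,\nu\{|v|>T\}^{1/4}\,\|e^{-\beta b(z)}\|_{4}\to0.
\]
If $m\,d(o,z)^{2}\to\infty$, let $v_{0}$ be the truncation of $v_{1}$ at a fixed height $T_{0}$. Then $F_{v_{0}}(z)\to0$ by Lemma \ref{lm4.1}(2), and
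\[
|F_{v_{1}-v_{0}}(z)|^{2}\leq E(v_{1}-v_{0})\leq\|v_{1}-v_{0}\|_{2}^{2}+D(v_{1}).
\]
By uniform integrability, the upper limit of the right side tends to zero as $T_{0}\to\infty$. So $F_{v_{1}}(z)\to0$.

\emph{Step 4: conclusion.} By Steps 1--3, $\cD(v_{1})/\varepsilon\geq\kappa(p-\sigma_{*})-o(1)$. The definition of $\Omega(G)$ and homogeneity give
\begin{align*}
\cD(v_{2})/\varepsilon&\geq(\kappa-\Omega)(1-p)-\kappa\max\{M(v_{2})^{2},\sigma(1-p)\}-o(1)\\
&\geq(\kappa-\Omega)(1-p)-\kappa\min\{p,1-p\}-o(1).
\end{align*}
Here we used Step 3, $M(v_{2})^{2}\leq E(v_{2})$ and $\sigma\leq\sigma_{*}\leq p$. By concavity and (\ref{4.1}),
\[
-\frac12\big(p\log p+(1-p)\log(1-p)\big)\geq\log2\cdot\min\{p,1-p\}\geq\kappa\min\{p,1-p\}.
\]
Inserting these three bounds in (\ref{4.10}) and comparing with (\ref{4.8}), we obtain $\Omega\leq(1-p)\Omega$. As $p\geq\sigma>0$, this forces $\Omega=0$.
\end{proof}

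\noindent\textbf{Proof of Theorem \ref{th1.3}.}
Let $\sigma$ be given by Theorem \ref{th1.4}(2) with $\delta=1$. Let $E(v)=1$ and $M(v)<1$, and consider the quotient
\[
\frac{E(v)-\|v\|_{q}^{2}}{E(v)-M(v)^{2}}.
\]
If $1-M(v)^{2}\leq\sigma$, it is at least $3/Q$ for large $Q$, and $3>4\kappa$ by (\ref{4.1}). If $1-M(v)^{2}>\sigma$, it is at least $(\kappa-o(1))\varepsilon$, by Lemma \ref{lm4.3} and (\ref{4.5}). Hence $\liminf Q\,c(G)\geq4\kappa$.

For the reverse inequality we use test functions of finitely many variables, as in \cite{deffl}. Fix $d$ and $f\in C_{0}^{\infty}(\R^{d})\setminus\{0\}$, and let
\[
v=\zeta\cdot f\big(\sqrt m\,x_{1}/2,\dots,\sqrt m\,x_{d}/2\big)\in C_{0}^{\infty}(G).
\]
The arguments of $f$ converge in law to a standard Gaussian vector, and $\cT v-f\to0$ in $L^{2}(\gamma)$. By (\ref{2.2}), $D(v)/\varepsilon\to\int|\nabla f|^{2}d\gamma$ and $E(v)\to\int f^{2}d\gamma$. By (\ref{4.7}), $\cD(v)/\varepsilon$ tends to the left side of (\ref{1.3}). The same is true of $(E(v)-\|v\|_{q}^{2})/\varepsilon$, by (\ref{4.5}) and homogeneity. Finally, $v$ is uniformly bounded, so Lemma \ref{lm4.1}(1),(2) and (\ref{4.2}) give $M(v)\leq M_{\gamma}(f)+o(1)$. Note that $M_{\gamma}(f)$ is unchanged when $f$ is regarded as a function on $\R^{N}$.

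Thus $\limsup c(G)/\varepsilon$ is at most the left side of (\ref{1.3}) divided by $\int f^{2}d\gamma-M_{\gamma}(f)^{2}$. Both quantities are continuous on $H^{1}(\R^{d},\gamma)$, in which $C_{0}^{\infty}(\R^{d})$ is dense. Taking the infimum over $f$ and $d$ gives $\limsup Q\,c(G)\leq4\kappa$. \qed

\end{document}
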